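# Tails of weakly dependent random vectors: arbitrary margins and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tankov showed that the weak tail dependence function χ determines the logarithm of a joint tail probability when the margins are equivalent on the log scale. We strengthen this in three ways.

1. The logarithmic formula holds for all margins and all monotone events if and only if χ is continuous.
2. For the four copula families in Tankov's paper, the probability of any monotone event is determined up to an optimal power of a logarithm, again for all margins.
3. For sums, under Tauberian hypotheses, we obtain exact asymptotics, with a universal prefactor computed from χ and its gradient.

We deduce sharp asymptotics for the general option portfolio that Tankov left open. We also remove the nondegeneracy assumption from the Gulisashvili–Tankov asymptotics for lognormal sums.

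## 1. Setting and known results

Let $X=(X_1,\dots,X_n)$, $n\ge2$, have distribution function $F=C(F_1,\dots,F_n)$, where $C$ is a copula, and put $S=\sum X_i$. We treat lower tails; for upper tails, replace $X$ by $-X$. Vector inequalities are componentwise, $|\cdot|$ is the maximum norm, and $\Delta=\{w\ge0:\sum w_i=1\}$.

For $y\in[0,\infty)^n$ define
$$K(y)=-\ln C(e^{-y_1},\dots,e^{-y_n}),\qquad \kappa(y)=\lim_{r\to\infty}\frac{K(ry)}r .$$
The weak tail dependence function is $\chi(y)=|y|/\kappa(y)$. Whenever χ or κ appears, we assume that the limit exists and that $\chi(\mathbf 1)>0$. Then $K$ is finite and continuous, κ is nondecreasing and homogeneous of degree one, and
$$|y|\le\kappa(y)\le\kappa(\mathbf 1)|y|.$$
(If $\chi(\mathbf 1)=0$, then $\kappa=\infty$ on the open orthant, and Tankov's theorem is immediate from monotonicity.)

**Tankov's theorem** [1, Theorem 1 and Corollary 2]. Suppose that $\ln F_i(t)\sim\lambda_i\ln F_0(t)$ at the common left endpoint, with all $\lambda_i>0$. Then
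$$\ln \mathbb P(\max_i X_i\le t)\sim\kappa(\lambda)\ln F_0(t).$$
If the $X_i$ are positive and each $\ln F_i$ is slowly varying at $0$, then $\ln\mathbb P(S\le t)$ has the same asymptotics.

**Other logarithmic results.** The function κ also appears in Wadsworth and Tawn [2]. It is related to limit sets of sample clouds in [3, 4]. De Valk [5] works from a tail large deviation principle, with standardized or log-generalized-Weibull margins. Kupper and Zapata [6] obtain abstract large deviation bounds for fixed open or closed monotone sets by a covering argument. These results concern fixed sets under a prescribed scaling, whereas arbitrary margins require uniformity over sets.

**Exact results.**

- In dimension two, Wadsworth and Tawn [2] obtain product-of-powers local limits under a smoothness condition along rays. Siburg [7] treats kinks and log-concave tails on the diagonal.
- Das and Fasen-Hartmann [8] treat Gaussian copulas with regularly varying margins of a common index.
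- For call option portfolios, [1] gives sharp asymptotics for two identical options and leaves the general case open.
- For the left tail of a lognormal sum, Gao, Xu and Ye [9] cover $n=2$ and a subclass of covariance matrices in higher dimensions. Gulisashvili and Tankov [10] cover all $n$ under a strict complementarity assumption $(\mathcal A)$. Laub, Asmussen, Jensen and Rojas-Nandayapa [11] treat the Laplace transform for all nonsingular covariance matrices.

## 2. New results

A Borel set $D\subset\mathbb R^n$ is a *lower set* if $x'\le x\in D$ implies $x'\in D$. Sublevel sets of sums, order statistics and all other nondecreasing Borel functionals are examples. Write $H(x)=(-\ln F_i(x_i))_i$ and $B=H(D)\cap[0,\infty)^n$, and set
$$m=\sup_{x\in D}F(x),\qquad \ell=\inf_{y\in B}\kappa(y),\qquad \theta=\inf_{y\in B}\min_i y_i .$$
Thus $m$ is the probability of the most likely orthant inside $D$, while $\ell$ depends only on χ, the margins and $D$.

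### Arbitrary margins

**Theorem 1.** Fix $C$. Consider sequences of arbitrary margins and lower sets along which $\ell$ is finite and tends to $\infty$. The relation
$$\ln\mathbb P(X\in D)\sim\ln m\sim-\ell\tag{1}$$

* **(a)** holds whenever $\liminf\theta/\ell>0$;
* **(b)** holds for all such sequences if and only if χ is continuous on $[0,\infty)^n\setminus\{0\}$;
* **(c)** holds for all such sequences with $\theta\to\infty$ if and only if
$$K(y)\sim\kappa(y)\quad\text{as }\min_i y_i\to\infty.\tag{J}$$

Tankov's Theorem 1 is the case $D=\{x\le t\mathbf 1\}$ of part (a). Part (a) is close to standard large deviation theory. The main novelty is the uniformity and the exact criteria in (b) and (c).

For positive variables, the event $\{S\le t\}$ has $\theta\to\infty$ as $t\downarrow0$. So under (J),
$$\ln\mathbb P(S\le t)\sim-\inf_{x>0,\ \sum x_i=t}\kappa\big(-\ln F_1(x_1),\dots,-\ln F_n(x_n)\big)$$
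for all margins with left endpoint $0$. No equivalence, slow variation or continuity of the margins is needed.

The copula families studied in [1] are:

* **(G)** Gaussian copulas with nonsingular correlation matrix $R$.
* **(M)** Copulas of $\sqrt Z\,Y+Z\mu$, where $Y$ is a centered nondegenerate Gaussian vector, and $Z>0$ is independent of $Y$ with density $\rho(s)=e^{-\vartheta s+o(s)}$ as $s\to\infty$, $\vartheta>0$.
* **(A)** Archimedean copulas with a completely monotone inverse generator, which we write as $e^{-b}$.
* **(E)** Extreme value copulas.

**Theorem 2.** For every copula in these four families there is a constant $c$ such that, for all margins and all lower sets with $m>0$,
$$m\le\mathbb P(X\in D)\le c\,m\,\big(1+\ln(1/m)\big)^{n-1}.\tag{2}$$
The exponent $n-1$ cannot be lowered, even for sums of independent variables.

This amounts to a bound on Kendall's distribution function. Explicit formulas for that function are known in the Archimedean and bivariate extreme value cases [12, 13].

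### Exact asymptotics

Fix $\lambda\in(0,\infty)^n$. The following Tauberian conditions concern large $y$ in some conic neighbourhood of λ.

* **(T1)** $K$ is $C^1$, and $\nabla K(y)$ converges as $|y|\to\infty$ with $y/|y|\to\lambda/|\lambda|$.
* **(T2)** $K$ is $C^2$, and $\nabla^2K(y)=O(1/|y|)$.

Applying Arzelà–Ascoli to $K(r\,\cdot)/r$ shows that (T2) implies (T1). By the mean value theorem, the limit in (T1) is $p=\nabla\kappa(\lambda)$. Put
$$\psi(u)=\Gamma(1+u)(e/u)^u,\qquad\psi(0)=1.$$
This function is continuous, and $\psi(u)\sim\sqrt{2\pi u}$ as $u\to\infty$.

**Theorem 3.** Let the $X_i$ be positive, with $h_i(s)=-\ln F_i(e^{-s})$ finite and $h_i/h_j\to\lambda_i/\lambda_j$ as $s\to\infty$. Let $m(t)=\sup_{w\in\Delta}F(tw)$. Then, as $t=e^{-s}\downarrow0$,
$$\mathbb P(S\le t)\sim\frac{\psi(\gamma_1)\cdots\psi(\gamma_n)}{\psi(\bar\gamma)}\;m(t),\qquad\bar\gamma=\sum_i\gamma_i,\tag{3}$$
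in each of the following cases.

**(a)** (T1) holds, each $F_i$ is regularly varying at $0$ with index $\alpha_i\ge0$, and $\gamma_i=p_i\alpha_i$. In this case also
$$\mathbb P(S\le t)\sim\frac{\prod_i\Gamma(1+\gamma_i)}{\Gamma(1+\bar\gamma)}\,F(t\mathbf 1).\tag{4}$$

**(b)** (T2) holds and all $p_i>0$. The $h_i$ are eventually $C^2$, with $h_i'>0$, $h_i'/h_j'\to\lambda_i/\lambda_j$ and $h_i''=o(h_i')$. Here $\gamma_i=p_ih_i'(s)$.

**(c)** $X_i=e^{-Y_i}$, where $Y\sim N(\mu,\Sigma)$ and Σ is any positive definite matrix. Here $\gamma=\Sigma^{-1}(y-\mu)$, where $y$ minimizes $(y-\mu)^\top\Sigma^{-1}(y-\mu)$ on the convex set $\{\sum e^{-y_i}\le t\}$. In this case also
$$\mathbb P(S\le t)\sim\frac{\exp(-\gamma^\top\Sigma\gamma/2)}{\sqrt{2\pi\bar\gamma\,\det(\mathrm{Id}+\Sigma\operatorname{diag}\gamma)}}.\tag{5}$$

The marginal hypotheses in (b) are Tankov's hypotheses, differentiated once. They allow lognormal margins with different parameters, $h_i=\lambda_is^\beta$ for $\beta>0$, and $h_i=\lambda_i\exp(s^\beta)$ for $0<\beta<1$.

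Part (c) does not need assumption $(\mathcal A)$ of [10]. Part (a) uses the local product limit of [2] in $n$ dimensions. The next proposition shows how widely the hypotheses hold.

**Proposition 4.**

* Family (G) satisfies (J), and satisfies (T2) at every λ.
* Family (M) satisfies (J), and satisfies (T1) at every λ.
* In (A), let $b$ be regularly varying at infinity with index $\nu>0$. Then χ is continuous, and (T1) holds at every λ with $p>0$. If also $rb''(r)=O(b'(r))$, then (T2) holds.
* In (E), χ is continuous. Condition (T1), respectively (T2), holds if κ is $C^1$, respectively $C^2$, near λ.

In particular, (4) holds for every copula in (G) or (M) and all regularly varying margins with positive indices. The indices may differ, and some $p_i$ may vanish.

## 3. Proof of Theorem 1

**Lemma 5.** Let $\kappa^+(y)=\lim_{\varepsilon\downarrow0}\kappa(y+\varepsilon\mathbf 1)$.

1. $\kappa^+$ is continuous on $[0,\infty)^n$ and equals κ on $(0,\infty)^n$.
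2. If $r_k\to\infty$ and $y_k\to y$, then $\liminf K(r_ky_k)/r_k\ge\kappa(y)$.
3. $K(y)\le(1+o(1))\kappa(y)$ as $|y|\to\infty$.

*Proof.* If $y_k\to y$ in $[0,\infty)^n$, then eventually $y_k\ge(1-\varepsilon)y$. This proves statement 2. It also shows that every nondecreasing homogeneous function, and in particular $\kappa^+$, is lower semicontinuous.

If $y>0$, then eventually also $y_k\le(1+\varepsilon)y$. So κ is continuous on the open orthant. Hence $\kappa^+$ is an infimum of continuous functions and is upper semicontinuous. This proves statement 1.

For statement 3, it suffices to consider points $r_ky_k$ with $r_k\to\infty$, $|y_k|=1$ and $y_k\to y$, where all $y_k$ have the same support. Passing to a marginal copula, we may assume $y_k>0$. Eventually $y_k\le y+\varepsilon\mathbf 1$, so
$$\limsup K(r_ky_k)/r_k\le\kappa^+(y)=\lim\kappa(y_k).\qquad\square$$

Let $U$ have law $C$. Realize $X_i$ as the $U_i$-quantile of $F_i$, and put $E_i=-\ln U_i$. The $E_i$ are standard exponential, $\mathbb P(E\ge y)=e^{-K(y)}$, and $E\ge H(X)$.

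**Lower bound.** Apply Lemma 5(3) at a point of $B$ where $\kappa\le\ell+1$. This gives
$$\mathbb P(X\in D)\ge m\ge e^{-(1+o(1))\ell}.$$

**Upper bound.** On $\{X\in D\}$ we have $\kappa(E)\ge\ell$ and $E\ge\theta\mathbf 1$. Let $\mathcal Z$ be the set of $z\in\theta\mathbf 1+\mathbb N_0^n$ with $|z|\le\ell$ and $\kappa(z+\mathbf 1)\ge\ell$. Rounding $E$ down to this grid gives
$$\mathbb P(X\in D)\le ne^{-\ell}+(1+\ell)^n\max_{z\in\mathcal Z}e^{-K(z)},$$
where the last term is absent if $\mathcal Z$ is empty.

It remains to show that $\liminf K(z)/\ell\ge1$ for any choice of $z\in\mathcal Z$. Pass to a subsequence with $z/\ell\to y$. Lemma 5(1) gives $\kappa^+(y)\ge1$.

- If $\liminf\theta/\ell>0$, or if χ is continuous, then $\kappa(y)=\kappa^+(y)$ and Lemma 5(2) applies.
- If $\theta\to\infty$ and (J) holds, then $K(z)/\ell\sim\kappa^+(z/\ell)\to\kappa^+(y)\ge1$.

**Necessity.** Take uniform margins and $D=\{x:x_i\le e^{-y_i}\ \forall i\}$. Then $\ell=\kappa(y)$ and $\theta=\min y_i$, and (1) reads $K(y)\sim\kappa(y)$. In case (c) this is (J). In case (b) it says that the continuous functions $K(r\,\cdot)/r$ converge uniformly on $\{|y|=1\}$. Hence κ and χ are continuous. ∎

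## 4. Proofs of Proposition 4 and Theorem 2

### Proof of Proposition 4

**Family (E).** Here $K=\kappa$ is continuous and homogeneous, and the claims are immediate.

**Family (A).** Here $K(y)=b(\tau)$, where $\tau_i=b^{-1}(y_i)$ and $\tau=\sum\tau_i$. Regular variation gives $\kappa(y)=(\sum y_i^{1/\nu})^\nu$, as in [1, Proposition 4]. This is continuous.

Completely monotone functions are log-convex, so $b$ is concave. The monotone density theorem [14, Theorem 1.7.2] then gives $b'(r)\sim\nu b(r)/r$. Hence
$$\partial_iK=\frac{b'(\tau)}{b'(\tau_i)}\longrightarrow\Big(\frac{\lambda_i^{1/\nu}}{\sum_j\lambda_j^{1/\nu}}\Big)^{1-\nu}>0.$$
If $rb''=O(b')$, then near the ray
$$\partial_{ij}K=\frac{b''(\tau)}{b'(\tau_i)b'(\tau_j)}-\delta_{ij}\frac{b'(\tau)b''(\tau_i)}{b'(\tau_i)^3}=O\Big(\frac1{\tau b'(\tau)}\Big)=O(1/|y|).$$

**Notation for (G) and (M).** Let $W\sim N(0,R)$ in case (G), and $W=-(\sqrt ZY+Z\mu)$ in case (M). Let $f$ be the density of $W$, and put
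$$V(z)=-\ln\mathbb P(W\ge z),\qquad v_i(r)=-\ln\mathbb P(W_i\ge r),\qquad\zeta_i=v_i^{-1}.$$
Then $K(y)=V(\zeta_1(y_1),\dots,\zeta_n(y_n))$.

In case (M), let $\Sigma$ be the covariance of $Y$ and $Q(w)=w^\top\Sigma^{-1}w$. Then
$$f(w)=\text{const}\cdot e^{-\mu^\top\Sigma^{-1}w}\Lambda(Q(w)),\qquad\Lambda(x)=\int_0^\infty s^{-n/2}e^{-x/(2s)-sQ(\mu)/2}\rho(s)\,ds .$$
Put $a=\sqrt{2\vartheta+Q(\mu)}$. Since $\min_s\{x/(2s)+a^2s/2\}=a\sqrt x$, Laplace's principle gives $\ln\Lambda(x)\sim-a\sqrt x$.

The function $\ln\Lambda$ is convex, so the monotone density theorem gives $(\ln\Lambda)'(x)\sim-a/(2\sqrt x)$. Therefore, as $|w|\to\infty$,
$$-\ln f(w)\sim g(w),\qquad-\nabla\ln f(w)=\nabla g(w)+o(1),\tag{6}$$
where $g(w)=a\sqrt{Q(w)}+\mu^\top\Sigma^{-1}w$. This $g$ is positive off the origin because $a^2>Q(\mu)$. By (6), $\nabla\ln f$ is bounded on $\{|w|\ge1\}$.

In case (G), the first relation in (6) holds with $g(w)=w^\top R^{-1}w/2$. Let $d\in\{1,2\}$ be the degree of homogeneity of $g$.

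**Condition (J).** Let $r\to\infty$ and $z_r\to z\in[0,\infty)^n\setminus\{0\}$. Laplace's principle gives
$$V(rz_r)/r^d\to q(z):=\min_{w\ge z}g(w)>0,\qquad v_i(r)\sim c_ir^d,$$
where $q$ is continuous and $c_i>0$. Hence $K(y)\sim q\big(((y_i/c_i)^{1/d})_i\big)$ as $\min y_i\to\infty$. The right side is homogeneous of degree one, so it equals $\kappa(y)$. This proves (J). Applying the same argument to subvectors shows that κ exists on the faces too.

**Condition (T1) for (M).** Differentiating $e^{-V(z)}=\int_{w\ge0}f(z+w)\,dw$ gives, for $z>\mathbf 1$,
$$\nabla V(z)=-\mathbb E[\nabla\ln f(W)\mid W\ge z].$$
The function $g$ is strictly subadditive except on positively parallel vectors. So for $z>0$ it has a unique minimizer $w^*$ on $\{w\ge z\}$.

If $z_r\to z$, Laplace's principle shows that $W/r\to w^*$ in probability conditionally on $W\ge rz_r$. By (6) and bounded convergence, $\nabla V(rz_r)\to\nabla g(w^*)$. The same argument in dimension one gives $v_i'\to c_i$. Thus $\partial_iK=\partial_iV/v_i'$ converges.

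**Condition (T2) for (G).** The function $V$ is convex, because marginals of log-concave functions are log-concave (Prékopa's theorem). Differentiation gives
$$0\preceq\nabla^2V(z)=R^{-1}-R^{-1}\operatorname{Cov}(W\mid W\ge z)R^{-1}\preceq R^{-1}.\tag{7}$$
In particular $|\nabla V(z)|=O(1+|z|)$.

Let $M(r)=r^{-1}+O(r^{-3})$ be Mills' ratio, and let ζ be the common function $\zeta_i$. As $y\to\infty$,
$$\zeta\sim\sqrt{2y},\qquad\zeta'=M(\zeta)=O(y^{-1/2}),\qquad\zeta''=(\zeta M(\zeta)-1)M(\zeta)=O(y^{-3/2}).$$
The chain rule now gives (T2). ∎

### Proof of Theorem 2

The lower bound is clear. For the upper bound, use $W$ and $V$ as above in (G) and (M), and take $W=E$ in (A) and (E). We claim that there is $c_0$ such that, for each $L\ge1$, some $r,\delta>0$ satisfy
$$r/\delta\le c_0L,\qquad\mathbb P(|W|>r)\le c_0e^{-L},\qquad V(z)\le V(z-\delta\mathbf 1)+c_0\quad(|z|\le r).\tag{8}$$

* In (G), take $r=\sqrt{2L}$ and $\delta=1/r$, and use (7).
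* In (M), take $\delta=1$ and $r$ a large multiple of $L$. If $\max z_i\ge2$, use the boundedness of $\nabla\ln f$. Otherwise $V(z)\le V(2\cdot\mathbf 1)$.
* In (A) and (E), take $r=L$ and $\delta=1$. Here $V(z)=K(z^+)$, and $K$ is 1-Lipschitz in each variable. In (A) this follows from $b'(\tau)\le b'(\tau_i)$. In (E) it follows from subadditivity, since $K$ is a stable tail dependence function and so is convex and homogeneous.

Couple the variables by $U_i=\bar G_i(W_i)$, where $\bar G_i$ is the survival function of $W_i$. On $\{X\in D\}$ we have
$$e^{-V(W)}=C(U)\le F(X)\le m.$$

Put $L=1+\ln(1/m)$ and $A=\{z:|z|\le r,\ e^{-V(z)}\le m\}$. Round the points of $A$ down to $\delta\mathbb Z^n$. On each grid line parallel to the last axis, keep only the lowest rounded point.

At most $(2r/\delta+2)^{n-1}$ points remain, and their upper orthants cover $A$. By (8), each of these orthants has probability at most $e^{c_0}m$. Therefore
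$$\mathbb P(X\in D)\le c_0m+e^{c_0}m\,(2c_0L+2)^{n-1},$$
which proves (2).

For optimality, take independent $X_i=\ln U_i$ and $D=\{\sum x_i\le-l\}$. Then $m=e^{-l}$ and $\mathbb P(X\in D)=e^{-l}\sum_{k<n}l^k/k!$. ∎

## 5. Proof of Theorem 3

### Case (a)

For $x>0$ we have $h_i(s-\ln x_i)-h_i(s)\to-\alpha_i\ln x_i$. By (T1) and the mean value theorem,
$$F(tx)/F(t\mathbf 1)\to\prod_ix_i^{\gamma_i}.\tag{9}$$
By monotonicity, the convergence is locally uniform on $(0,\infty)^n$.

Thus, conditionally on $X\le t\mathbf 1$, the vector $X/t$ converges in law to a vector of independent variables $\xi_i$ with $\mathbb P(\xi_i\le x)=x^{\gamma_i}$ on $(0,1]$. If $\gamma_i=0$, then $\xi_i=0$. The sum $\sum\xi_i$ has no atom at $1$, and Dirichlet's integral gives
$$\mathbb P\Big(\sum\xi_i\le1\Big)=\frac{\prod\Gamma(1+\gamma_i)}{\Gamma(1+\bar\gamma)}.$$
This proves (4).

Next, with the convention $0^0=1$,
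$$\frac{m(t)}{F(t\mathbf 1)}\to\sup_{w\in\Delta,\,w>0}\prod w_i^{\gamma_i}=\frac{\prod\gamma_i^{\gamma_i}}{\bar\gamma^{\bar\gamma}}.$$
The lower bound follows directly from (9). For the upper bound, replace $w$ by $w+\eta\mathbf 1$ and use local uniformity. This costs at most a factor $(1+n\eta)^{\bar\gamma}$, and we let $\eta\downarrow0$. Combining this limit with (4) gives (3).

### Case (b)

Since $h_i\to\infty$ and $h_i''/h_i'\to0$, l'Hôpital's rule gives $h_i'/h_i\to0$. Hence, locally uniformly in $u$,
$$h_i'(s+u)\sim h_i'(s),\qquad h_i(s+u)\sim h_i(s).\tag{10}$$
Also $\gamma_i/\bar\gamma\to\omega_i:=p_i\lambda_i/\sum_jp_j\lambda_j>0$.

It suffices to prove (3) along sequences on which $\bar\gamma$ converges in $[0,\infty]$. If the limit is finite, then each $h_i'(s)$ converges to some $\alpha_i$. By (10), the proof of (a) applies along the sequence, and continuity of ψ gives (3). So assume $\bar\gamma\to\infty$.

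**Step 1: local form of $F$.** Put
$$\Psi_s(u)=\bar\gamma^{-1}\big[K\big((h_i(s+u_i))_i\big)-K\big((h_i(s))_i\big)\big].$$
By (T2) and (10), locally uniformly in $u$,
$$\partial_i\Psi_s\to\omega_i,\qquad\partial_{ij}\Psi_s=\frac{\partial_{ij}K\,h_i'h_j'+\delta_{ij}\,\partial_iK\,h_i''}{\bar\gamma}=O\Big(\frac{h_1'}{h_1}\Big)+o(1)\to0.$$
Therefore $F(tw)=F(t\mathbf 1)e^{\bar\gamma\varphi_t(w)}$, where $\varphi_t$ converges in $C^2_{\rm loc}((0,\infty)^n)$ to $\varphi(w)=\sum\omega_i\ln w_i$.

On Δ use the coordinates $w_1,\dots,w_{n-1}$ and their Lebesgue measure $dw$. The function φ has its unique maximum on Δ at ω. Its negative Hessian there has determinant $1/\prod\omega_i$.

**Step 2: integration over the simplex.** Choose $\eta>0$ such that $\ln2+\omega_j\ln\eta<\varphi(\omega)-1$ for all $j$. If $w\in\Delta$, $w_j\le\eta$ and $0<c\le2$, then for small $t$,
$$F(ctw)\le F\big(2t(1,\dots,\eta,\dots,1)\big)\le m(t)e^{-\bar\gamma/2}.\tag{11}$$

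On $\Delta_\eta=\{w\in\Delta:w\ge\eta\mathbf 1\}$, the functions $\varphi_t$ are eventually uniformly strongly concave. Their maximizers $w_t$ tend to ω, and $F(tw_t)=m(t)$ by (11). Substitute $w=w_t+v/\sqrt{\bar\gamma}$ and apply dominated convergence. Together with (11), this gives
$$\int_\Delta F(tw)\,dw\sim m(t)\,(2\pi/\bar\gamma)^{(n-1)/2}\prod_i\omega_i^{1/2}.\tag{12}$$

Now fix $u\in\mathbb R$ and put $c=1+u/\bar\gamma$. Since $w\cdot\nabla\varphi(w)=1$, we have $F(ctw)/F(tw)\to e^u$ uniformly on $\Delta_\eta$. By (11) and (12), the function $J(r)=r^{n-1}\int_\Delta F(rw)\,dw$ therefore satisfies
$$J(t+tu/\bar\gamma)/J(t)\to e^u\qquad\text{for every }u.\tag{13}$$

**Step 3: recovering the probability.** By Fubini's theorem,
$$J(r)=\mathbb E(r-S)_+^{n-1}/(n-1)!.$$
So $J,J',\dots,J^{(n-2)}$ are convex, and the right derivative of $J^{(n-2)}$ is $\mathbb P(S\le r)$.

When convex functions converge pointwise to a differentiable function, their one-sided derivatives converge to its derivative. Apply this fact $n-1$ times to (13) and evaluate at $u=0$:
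$$\mathbb P(S\le t)\sim(\bar\gamma/t)^{n-1}J(t)\sim m(t)\,\frac{\prod_i\sqrt{2\pi\gamma_i}}{\sqrt{2\pi\bar\gamma}}.$$
Stirling's formula turns this into (3).

### Case (c)

For small $t$ the constraint is active. The Lagrange condition gives $\gamma>0$ and $e^{-y_i}=t\gamma_i/\bar\gamma$. With logarithms taken componentwise,
$$\Sigma\gamma+\ln\gamma=u\mathbf 1-\mu,\qquad u=\ln(\bar\gamma/t).\tag{14}$$
Since $y_i\ge\ln(1/t)$, both $\bar\gamma$ and $u$ tend to infinity.

We first show that no $\gamma_i$ has a finite positive limit point. This also follows from the iterated-logarithm expansion in [11, Section 3]. Here is a short direct proof.

**Lemma 6.** Let $A$ be a fixed positive definite matrix. Suppose $u\to\infty$, the coordinates of $v$ are bounded below by a positive constant, and $Av+\ln v=u\mathbf 1+O(1)$. Then every $v_i\to\infty$.

*Proof.* Taking the scalar product with $v$ gives $|v|=O(u)$. Hence $v/u\to a=A^{-1}\mathbf 1$, with $a\ge0$ and $a\neq0$. Let $P=\{i:a_i>0\}$, and let $T$ be its complement. If $T$ is empty, we are done.

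Otherwise put $d=v-(u-\ln u)a$. Then $d_T=v_T$ and
$$Ad=(\ln u)\mathbf 1-\ln v+O(1).$$
The coordinates of the right side that lie in $P$ are bounded. Eliminating $d_P$ gives
$$(A_{TT}-A_{TP}A_{PP}^{-1}A_{PT})\,v_T+\ln v_T=(\ln u)\mathbf 1+O(1).$$
The Schur complement is positive definite, so induction on the dimension finishes the proof. □

Pass to a subsequence on which each $\gamma_i$ converges in $[0,\infty]$. Let $N=\{i:\gamma_i\to0\}$, and let $I\neq\emptyset$ be its complement. Lemma 6, applied to the rows $I$ of (14), gives $\gamma_i\to\infty$ for $i\in I$.

Let $f$ be the $N(0,\Sigma)$ density and $f_I$ its marginal on $I$. Put
$$\mathcal E=e^{-\gamma^\top\Sigma\gamma/2},\qquad\sigma=\sum_{i\in I}\gamma_i,\qquad m_0=\frac{\mathcal Ef_I(0)}{\prod_{i\in I}\gamma_i}.$$
The density of $Y$ at $y+z$ is $\mathcal Ee^{-\gamma\cdot z}f(z)$.

**The probability.** In terms of $z$, the event $S\le t$ is
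$$\sum_{i\in I}\gamma_ie^{-z_i}\le\tau:=\sigma+\sum_{i\in N}\gamma_i(1-e^{-z_i}).$$
Fix $z_N$ with $\tau>0$, and substitute $\gamma_ie^{-z_i}=\tau x_i$ for $i\in I$. Dirichlet's integral gives
$$\mathbb P(S\le t)=\frac{\mathcal E\prod_{I}\psi(\gamma_i)}{\psi(\sigma)\prod_I\gamma_i}\int_{\tau>0}\Big(\frac\tau\sigma\Big)^{\sigma}e^{-\gamma_N\cdot z_N}\,\mathbb Ef(\xi,z_N)\,dz_N.$$
Here $\xi_i=\ln(\gamma_i/(\tau x_i))$, and $(x_I,1-\sum_I x_i)$ is Dirichlet with parameters $(\gamma_I,1)$. The outer integration is omitted if $N$ is empty.

For fixed $z_N$ we have $\tau-\sigma\to0$. The representation of the Dirichlet law by gamma variables then gives $\xi\to0$ in probability. So the integrand tends to $f(0,z_N)$.

For domination, note that $(\tau/\sigma)^\sigma\le\exp(\sum_N\gamma_i)$ and $f(\cdot,z_N)\le ce^{-|z_N|^2/c}$. Also $e^{-\gamma_N\cdot z_N}\le e^{|z_N|}$ eventually. Hence the integral tends to $f_I(0)$, and
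$$\mathbb P(S\le t)\sim m_0\,\frac{\prod_{i=1}^n\psi(\gamma_i)}{\psi(\bar\gamma)}.\tag{15}$$

Expansion in principal minors gives
$$\det(\mathrm{Id}+\Sigma\operatorname{diag}\gamma)\sim\det\Sigma_{II}\prod_{i\in I}\gamma_i.$$
Together with (15) and Stirling's formula, this proves (5).

**The best orthant.** It remains to show that $m(t)\sim m_0$. Write $x_i=e^{-y_i-d_i}$. The condition $\sum x_i=t$ means $\sum\gamma_i(1-e^{-d_i})=0$, which implies $\gamma\cdot d\ge0$. Hence
$$F(x)=\mathcal E\int_{z\ge d}e^{-\gamma\cdot z}f(z)\,dz\le e^{-\gamma\cdot d}m_0\le m_0.$$

Conversely, take $d_i=\frac12\ln\gamma_i$ for $i\in N$ and $d_i=\varepsilon$ for $i\in I$, where
$$\sigma(1-e^{-\varepsilon})=\sum_{i\in N}(\sqrt{\gamma_i}-\gamma_i).$$
Then $\sum x_i=t$, $\sigma\varepsilon\to0$, and $d_i\to-\infty$ for $i\in N$. Substituting $z_i=v_i/\gamma_i$ for $i\in I$ and applying Fatou's lemma gives $\liminf F(x)/m_0\ge1$. So (15) yields (3). ∎

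## 6. Tankov's option portfolio

As in [1, Section 4], let $P_i$ be the Black–Scholes price at time $T$ of a call on asset $i$, with any strike and maturity $T_i>T$. The log-returns have a nonsingular correlation matrix $R$. Put
$$\alpha_i=(T_i-T)/T,\qquad\Sigma_{ij}=R_{ij}/\sqrt{\alpha_i\alpha_j},$$
and let $\bar w$ minimize $w^\top\Sigma w$ on Δ.

**Corollary 7.** For any number of options and any such parameters, as $t\downarrow0$,
$$\mathbb P\Big(\sum_i P_i\le t\Big)\sim\frac{\prod_i\Gamma(1+\gamma_i)}{\Gamma(1+\bar\gamma)}\;\mathbb P\big(\max_iP_i\le t\big),\qquad\gamma=\frac{\bar w}{\bar w^\top\Sigma\bar w}.$$
The last probability is a single value of the $n$-variate normal distribution function.

*Proof.* Each $P_i$ is an increasing function $\pi_i$ of a standard normal variable, so the copula is Gaussian. Mills' ratio in the Black–Scholes formula gives $\pi_i'(z)/\pi_i(z)\sim|z|/\alpha_i$ as $z\to-\infty$. The normal distribution function satisfies $\Phi'(z)/\Phi(z)\sim|z|$. Hence $xF_i'(x)/F_i(x)\to\alpha_i$, and $F_i$ is regularly varying with index $\alpha_i$, as also shown in [1].

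So (4) applies with $\lambda=\alpha$. The Gaussian formula [1, Proposition 2] can be written as
$$\kappa(\lambda)=\max_{v\ge0}\Big(2\sum_i v_i\sqrt{\lambda_i}-v^\top Rv\Big).$$
At $\lambda=\alpha$, the unique maximizer satisfies $v_i\sqrt{\alpha_i}=\bar w_i/(\bar w^\top\Sigma\bar w)$. The envelope theorem gives $\alpha_ip_i=v_i\sqrt{\alpha_i}=\gamma_i$. ∎

For two identical options the constant is $\gamma_1B(\gamma_1,1+\gamma_1)$, with $B$ the beta function. This corrects the value $\gamma_1B(1+\gamma_1,2+\gamma_1)$ in the arXiv version of [1]. At $\gamma_1=1$ the constant must be $1/2$, the area of the unit triangle.

## 7. The hypotheses cannot simply be dropped

**In general, χ and the margins do not determine the logarithmic tail.** Let $C$ be bivariate Gaussian with correlation $\rho\in(-1,0)$, so that $\kappa^+(1,0)=1/(1-\rho^2)$. Let $E'$ equal either $E$ or $(\xi,\sqrt\xi)$, each with probability $1/2$, where ξ is standard exponential. Then
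$$\mathbb P(E'\ge y)=\tfrac12e^{-K(y)}+\tfrac12e^{-\max(y_1,y_2^2)}.$$
The first margin is standard exponential. The second satisfies $r\le-\ln\mathbb P(E_2'\ge r)\le r+\ln2$ for $r\ge1$. So the copula $C'$ of $-E'$ has the same χ as $C$, while its function $K'$ satisfies $K'(s,\sqrt s)=s+O(1)$.

Take the margins $F_1(t)=t$ and $F_2(t)=\exp(-\sqrt{\ln(1/t)})$. Then $\ln\mathbb P(\max X_i\le t)$ is asymptotic to $(\ln t)/(1-\rho^2)$ under $C$, and to $\ln t$ under $C'$.

**Smoothness of χ cannot replace (T1).** Let $F(x)=\frac12\big(x_1x_2+\min(x_1,x_2)^2\big)$ on $[0,1]^2$. The margins have index one, and $\kappa(y)=y_1+y_2$. For $t\le1$ we have $\mathbb P(S\le t)=3t^2/8$ and $m(t)=t^2/4$. The ratio is $3/2$, whereas (3) would give $2$.

**The condition $p>0$ is needed in Theorem 3(b).** Take a lognormal pair with $\Sigma_{11}=\Sigma_{12}<\Sigma_{22}$. Then $p_2=0$, so the recipe in (b) would give $\mathbb P(S\le t)\sim m(t)$. Subtracting the two equations (14) gives
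$$(\Sigma_{22}-\Sigma_{11})\gamma_2+\ln\gamma_2=\ln\gamma_1+O(1).$$
By Theorem 3(c), the true ratio $\mathbb P(S\le t)/m(t)$ has order $\sqrt{\ln\ln(1/t)}$.
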